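\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathrm U}\newcommand{\OO}{\mathrm O}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lieh}{\mathfrak h}\newcommand{\liem}{\mathfrak m}
\newcommand{\tH}{\widetilde H}\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
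\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Homotopy groups and $\U^*(2n)$-Higgs bundles]
{Homotopy groups of the moduli space of $\U^*(2n)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq2$, the moduli space of $\U^*(2n)$-Higgs bundles has the homotopy groups of
$\CC\mathrm P^\infty$ up to degree five, and not in degree six. For $n\geq3$ its sixth
homotopy group is a vector space over $\Z/2$ with a basis indexed by the Hitchin
components of $\GL(n,\R)$. Rationally, the agreement with $\CC\mathrm P^\infty$ lasts up
to degree $2n+2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq2$. For a real reductive group $G$, write
$\M_G$ for the moduli space of polystable $G$-Higgs bundles on $X$. We are concerned with
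$G=\U^*(2n)=\GL(n,\HH)$, whose maximal compact subgroup is $\Sp(2n)$. Garc\'ia-Prada and
Oliveira \cite{GO} proved that $\M_{\U^*(2n)}$ is connected, by showing that the local
minima of the Hitchin functional form the subvariety $\M_{\Sp(2n)}$. Here we go on to the
higher homotopy groups, and we find exactly how far the minima account for them.

\begin{theorem*}
Let $n\geq2$. The space $\M_{\U^*(2n)}$ is connected, and its homotopy groups satisfy
$$\pi_1=0,\qquad\pi_2\cong\Z,\qquad\pi_3=\pi_4=\pi_5=0.$$
If $n\geq3$, then $\pi_6\cong(\Z/2)^{2^{2g}}$, with a basis indexed by the Hitchin
components of $\M_{\GL(n,\R)}$. If $n=2$, then $\pi_6$ maps onto $(\Z/2)^{2^{2g}+g-2}$.
The pair $(\M_{\U^*(2n)},\M_{\Sp(2n)})$ is $5$-connected and is not $6$-connected.
\end{theorem*}

So the Hitchin components of $\GL(n,\R)$, which become connected to all other
representations inside $\GL(n,\HH)$, reappear in degree six, whatever the rank and the
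genus. This is a phenomenon of the prime $2$. Let $\ell_r>0$ be the rank of the $r$th
lower central series quotient of $\pi_1X$, so that
$\prod_r(1-T^r)^{\ell_r}=1-2gT+T^2$ by \cite{Labute}.

\begin{theorem*}
Let $n\geq2$. The group $\pi_k(\M_{\U^*(2n)})$ is finite for $3\leq k\leq2n+2$. If $n$ is
even, $\pi_{2n+3}(\M_{\U^*(2n)})$ has rank $\ell_{n+1}$. For fixed $k\geq3$ and large
$n$, the group $\pi_k(\M_{\U^*(2n)})$ is a finite $2$-group.
\end{theorem*}

By non-abelian Hodge theory, both theorems hold for the moduli space of reductive
representations of $\pi_1X$ in $\U^*(2n)$. We do not determine $\pi_6$ completely for
$n=2$, nor the first infinite group after $\pi_2$ for odd $n$.

Earlier calculations of higher homotopy groups in finite rank \cite{DU,BGG08} concern
smooth moduli spaces or stable loci, and the answer comes from the gauge group
\cite{AB}. The singular points change that answer; for instance, they kill its
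$\pi_3=\Z^{2g}$. For singular moduli spaces and other groups, fundamental groups were
studied in \cite{BLR}, and obstructions to retracting onto the minima in \cite{FGN}. The
closest earlier result is due to Ramras \cite{Ramras}, who used a cofibre sequence of
Lawson \cite{Lawson} to find the homotopy type of the moduli space of flat unitary
connections in infinite rank. Section~\ref{sec:limit} is a quaternionic version of their
argument.

To work in finite rank we use the isotropy separation of equivariant homotopy theory
\cite{tD}. It builds $\M_{\U^*(2n)}$ from spaces of real, complex and quaternionic
representations, together with universal spaces attached to finite-dimensional real
algebras. The space attached to $\HH$ has its first homology group, $\Z/2$, in degree
six, and it is paired with the real representations.

\section{$\U^*(2n)$-Higgs bundles and representations}

A $\U^*(2n)$-Higgs bundle consists of a symplectic bundle $W$ of rank $2n$ and a
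self-adjoint map $\varphi:W\to W\otimes K$. It is semistable exactly when the underlying
Higgs bundle is \cite[\S3.3]{GO}. Its deformation complex is
$C^\bullet:\lieh\to\liem\otimes K$, where $\lieh\cong S^2W$ and $\liem\cong\Lambda^2W$.
For $\GL(n,\CC)$-Higgs bundles we put $\lieh=\liem=\End W$.

Let $\F$ be $\R$, $\CC$ or $\HH$, let $d=\dim_\R\F$, and let $G_r$ be $\OO(r)$, $\U(r)$
or $\Sp(2r)$ accordingly. Consider the $G_r$-spaces
$$N_r^\F=\Hom(\pi_1X,G_r)\ \subset\ Y_r^\F=\Hom(\pi_1X,\GL(r,\F)).$$
They are semialgebraic, and hence admit equivariant CW structures. By \cite{RS}, $Y_r^\F$
retracts equivariantly onto its set of minimal vectors. That set contains $N_r^\F$, and
its orbit space is the moduli space of reductive representations. Thus
\begin{equation}\label{eq:model}
(\M_{\U^*(2n)},\M_{\Sp(2n)})\simeq(Y_n^\HH/G_n,\,N_n^\HH/G_n).
\end{equation}
Direct sums of representations will always be orthogonal, and \emph{indecomposable}
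refers to such sums. Since a representation and its adjoint generate a $*$-algebra, the
indecomposable summands are unique up to isometry.

We write $Z_{hG}$ for the Borel construction, reduced if $Z$ is pointed. For pointed $Z$,
let $\gamma(Z)$ be the least $k$ with $\tH_k(Z;\Z)\neq0$. Then
$\gamma(Z\wedge Z')\geq\gamma(Z)+\gamma(Z')$. Also $\gamma(Z_{hG})\geq\gamma(Z)$, with
equality if $G$ is connected. The component of the constant maps is denoted by $\Map_0$.

\begin{proposition}\label{prop:AB}
Let $Z$ be $N_r^\F$ or $Y_r^\F$.
\begin{enumerate}
\item If $\F=\CC$ or $\HH$, the cone of $Z_{hG_r}\to\Map_0(X,BG_r)$ has $\gamma\geq dr+2$.
\item If $\F=\HH$, then $Z_{hG_r}$ and $Z/G_r$ are simply connected.
\item If $r\geq3$, the map $(N_r^\R)_{hG_r}\to\Map(X,B\OO(r))$ is $3$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N_r^\F$ this is the theory of Atiyah and Bott \cite{AB,Rade}. The stack of bundles
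has the homotopy type of the mapping space, and its semistable part has that of
$(N_r^\F)_{hG_r}$. A Harder--Narasimhan stratum has complex codimension
$\deg\lieh_++(g-1)\rk\lieh_+$, where $\lieh_+$ is the part of the adjoint bundle of
positive slope. This is at least $r+1$ for $\CC$, at least $2r+1$ for $\HH$, and at least
$2$ in case (3).

Let $\mathfrak H$ be the stack of all $\GL(r,\F)$-Higgs bundles of degree zero, with
$\F=\CC$ or $\HH$. Scaling $\varphi$ retracts it onto the stack of bundles. The
Yang--Mills--Higgs flow retracts the semistable part onto the solutions of Hitchin's
equations \cite{Wilkin}, and it commutes with the involution defining $\U^*(2r)$.
Holonomy, followed by the retraction of \cite{RS}, maps framed solutions to minimal
vectors. This map is a homeomorphism on orbit spaces. It is an isomorphism on
stabilizers, which on both sides are maximal compact subgroups of the centralizer.
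Hence $\mathfrak H^{ss}\simeq(Y_r^\F)_{hG_r}$. We now remove the unstable strata one at a
time, as was done in rank two in \cite{DWWW}.

Let $\mathfrak S$ be an unstable stratum, closed in an open substack $\mathfrak U$ of
finite type, and let $\mathfrak Z$ be the stack of its associated graded objects. For
$z\in\mathfrak Z$, let $F_z$ be the space of Higgs bundles filtered in the opposite
order, with graded object identified with $z$. Then
$H^*(\mathfrak U,\mathfrak U\setminus\mathfrak S)$ is the cohomology of a complex on
$\mathfrak Z$ with stalks $H_c^*(F_z)$. To see this, add framings at enough points of $X$
to write $\mathfrak U=[P/\Gamma]$. The stratum becomes $\Gamma\times_QP^+$, where $Q$ is
the parabolic subgroup of a cocharacter and $P^+$ is an attracting set. Hyperbolic
localization \cite{Braden,Richarz} identifies cohomology with supports in $P^+$ with
fibrewise compactly supported cohomology of the repelling set. The repelling fibres are
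$F_z\times\CC^{\dim\Gamma/Q}$, and the second factor accounts for the normal directions
of $P^+$ in the stratum.

Let $C_-^\bullet$ be the part of the deformation complex of $z$ that lowers slopes. It
has no $\HH^0$, so $F_z$ is the zero set of a polynomial Kuranishi map
$\HH^1(C_-^\bullet)\to\HH^2(C_-^\bullet)$. This map preserves weights and has no linear
term. It therefore does not involve the variables of extreme weight, which come from the
subcomplex $C_{\rm ex}^\bullet$ of maps from the first graded piece to the last. A subset
of $\CC^a$ defined by $b$ equations has $H_c^i=0$ for $i<a-b$, because its complement is
a union of $b$ smooth affine varieties. A factor $\CC$ shifts $H_c^*$ by two. Thus
$H_c^i(F_z)=0$ for $i<\nu+\nu'$, where $\nu=-\chi(C_-^\bullet)$ and
$\nu'=-\chi(C_{\rm ex}^\bullet)$.

Let the graded pieces have ranks $r_1,\dots,r_s$. For $\F=\HH$, Riemann--Roch gives
\begin{equation}\label{eq:nu}
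\nu=(g-1)\sum_{i<j}r_ir_j+2\deg W_+\geq r_1^2+4r_1(r-r_1)+2,\qquad\nu'\geq r_1^2+2,
\end{equation}
where $W_+$ is the part of positive slope. Hence $\nu+\nu'\geq2r_1(2r-r_1)+4\geq4r+2$.
For $\F=\CC$ we get $\nu+\nu'=(2g-2)(\sum_{i<j}r_ir_j+r_1r_s)\geq4r-4$, which suffices
for $r\geq3$. For $r=1$ there are no unstable strata. For $r=2$, a semistable Higgs
bundle with unstable underlying bundle is stable, and so is a smooth point. Those with a
destabilizing line bundle of degree $e$ have codimension $2e+g-1\geq3$
(cf.\ \cite[\S7]{H87}). The remaining semistable Higgs bundles retract onto the
semistable bundles, so this case follows from that of $N_2^\CC$. This proves (1).

For (2) we may take $r\geq2$, since $Y_1^\F\simeq N_1^\F$. We claim that the stack of
Higgs bundles for $\GL(m,\CC)$ or $\U^*(2m)$ has dimension at most
$-\chi(C^\bullet)+m$. By Serre duality, it is enough to show that pairs $(W,\theta)$ with
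$\theta\in H^0(\liem)$ form a stack of dimension at most $(g-1)\rk\lieh+m$. Splitting $W$
into generalized eigenbundles reduces this to the bound $(g-1)\rk\lieh$ for nilpotent
$\theta$. Fix the generic Jordan type, and filter $W$ by the saturated Jacobson--Morozov
filtration. The deformation complex $\lieh_{\geq0}\to\liem_{\geq2}$ is generically
surjective, so these pairs form a smooth stack of dimension
$$(g-1)(\rk\lieh_{\geq0}-\rk\liem_{\geq2})+\deg\liem_{\geq2}-\deg\lieh_{\geq0}.$$
A graded piece of $W$ or $\End W$ of weight $j\geq0$ receives a generic isomorphism from
its dual, so it has degree $\geq0$. Hence $\deg\lieh_j\geq\deg\liem_j$ and
$\deg\lieh_j\geq0$ for $j\geq0$, and the claim follows.

The part of $C^\bullet$ that raises slopes has no $\HH^2$. So the claim, applied to the
factors of $\mathfrak Z$, gives $\dim\mathfrak S\leq-\chi(C^\bullet)-\nu+r$. By
\eqref{eq:nu}, $\nu-r\geq3r-2\geq4$. If a space is locally defined by $b$ equations in a
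complex manifold of dimension $a$, removing an analytic subset of dimension at most
$a-b-3$ does not change $\pi_0$ or $\pi_1$ \cite{HL}. Thus $\mathfrak H^{ss}$ is simply
connected, as $\Map(X,B\Sp(2r))$ is. Finally $\pi_1(Z_{hG_r})$ maps onto $\pi_1(Z/G_r)$.
\end{proof}

Let $\overline Y{}_r^\F$ and $\overline N{}_r^\F$ be the pointed spaces obtained by
collapsing the representations that have a non-zero trivial summand.

\begin{lemma}\label{lem:bar}
Let $Z_r$ be $N_r^\F$ or $Y_r^\F$, with $\F=\CC$ or $\HH$. Both $\overline Z_r$ and the
cone of $(Z_{r-1})_{hG_{r-1}}\to(Z_r)_{hG_r}$ have $\gamma\geq\max(1,dr-2)$. Moreover
$\gamma(\overline N{}_r^\R)\geq2$ for $r\geq4$.
\end{lemma}

\begin{proof}
The fibres of $\Map(X,BG_{r-1})\to\Map(X,BG_r)$ are spaces of sections of
$S^{dr-1}$-bundles, so they are $(dr-4)$-connected. Together with
Proposition~\ref{prop:AB}, this gives the statement on Borel constructions. It also gives
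all the stated bounds for the cone $C_r$ of $G_r\times_{G_{r-1}}Z_{r-1}\to Z_r$,
including the real case.

Up to homotopy, $C_r$ is the space of pairs $(\rho,v)$, with $v$ in the unit ball of the
maximal trivial summand of $\rho$, modulo the pairs with $|v|=1$. Filter it by the
dimension $j$ of that summand. The last quotient is $\overline Z_r$, and the others are
$(G_r)_+\wedge_{G_j\times G_{r-j}}(S^{dj}\wedge\overline Z_{r-j})$ for $j\geq1$, with
$\overline Z_0=S^0$. So $\gamma(\overline Z_r)$ is at least the minimum of $\gamma(C_r)$
and the numbers $1+dj+\gamma(\overline Z_{r-j})$. The lemma follows by induction.
\end{proof}

\section{Moduli spaces as orbit spaces}

\subsection{The filtration by stabilizers}

An \emph{algebra} will mean a finite-dimensional real $C^*$-algebra, and subalgebras are
unital and closed under $*$. An algebra $\cA$ is a product of simple factors
$M_{m_i}(\DD_i)$, which we call real, complex or quaternionic according to $\DD_i$. It is
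spanned by its unitary group $\U(\cA)$, and it has finitely many conjugacy classes of
subalgebras.

Let $G$ be the unitary group of an algebra and $Z$ a pointed $G$-CW complex. Write
$Z^\cA$ for the fixed set of $\U(\cA)$. Call $Z$ \emph{admissible} if $Z^\cA\to Z^L$ is a
weak equivalence whenever the closed subgroup $L$ spans $\cA$. The spaces of
representations above, and their quotients by invariant subcomplexes, are admissible.
For $\cA=\prod M_{m_i}(\DD_i)\subset M_n(\HH)$ we have
\begin{equation}\label{eq:fixed}
(Y_n^\HH)^\cA=\prod_iY_{r_i}^{\F_i},\qquad
(\overline Y{}_n^\HH)^\cA=\bigwedge_i\overline Y{}_{r_i}^{\F_i},\qquad\sum_im_ir_i=n,
\end{equation}
where $\F_i=\HH,\CC,\R$ for $\DD_i=\R,\CC,\HH$ respectively. The same holds for $N$.

A \emph{family} $\cS$ is a set of subalgebras closed under conjugation and under passing
to subalgebras. Let $E\cS$ be the $G$-CW complex whose $L$-fixed set is contractible if
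the span of $L$ lies in $\cS$, and empty otherwise. Let $\tE\cS$ be the cone of
$E\cS_+\to S^0$, and put $F_\cS Z=(Z\wedge E\cS_+)/G$. For the family of all subalgebras,
$F_\cS Z\simeq Z/G$. Write $\tE_\cA$ for the $\U(\cA)$-space $\tE\cS$ of the family of
proper subalgebras of $\cA$, and define
$$\Phi(\cA)=\tE_\cA/\U(\cA),\qquad c(\cA)=\gamma(\Phi(\cA)).$$
For example, $\Phi(\R)=S^0$, $\Phi(\R^2)\simeq\Sigma\R\mathrm P^\infty$ and
$\Phi(\CC)\simeq\Sigma\CC\mathrm P^\infty$, so that $c=0,2,3$ respectively.

\begin{lemma}\label{lem:sep}
Let $Z$ be admissible, let $\cA$ be maximal in $\cS$, and let $\cS'$ be obtained by
removing the conjugates of $\cA$. Let $N$ be the normalizer of $\cA$, and
$W_\cA=N/\U(\cA)$. There is a cofibre sequence
$$F_{\cS'}Z\longrightarrow F_\cS Z\longrightarrow T_\cA Z:=(Z^\cA\wedge\Phi(\cA))_{hW_\cA}.$$
\end{lemma}

\begin{proof}
Let $E$ be the cone of $E\cS'_+\to E\cS_+$. Let $E'$ be the analogous $N$-space for the
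subgroups of $\U(\cA)$ and those among them that do not span $\cA$. Thus
$E'\simeq(EW_\cA)_+\wedge\tE_\cA$. The universal property gives a $G$-map
$G_+\wedge_N(Z^\cA\wedge E')\to Z\wedge E$. If $L$ spans $\cA$, the map on $L$-fixed sets
is equivalent to $Z^\cA\to Z^L$. If $L$ spans no conjugate of $\cA$, both fixed sets are
contractible. So the map is a $G$-homotopy equivalence, and we pass to orbit spaces.
\end{proof}

We call the $T_\cA Z$ the \emph{terms} of $Z/G$. They satisfy
$\gamma(T_\cA Z)\geq\gamma(Z^\cA)+c(\cA)$.

\begin{remark}\label{rem:boundary}
Let $\cB'$ be a maximal proper subalgebra of $\cA$. The filtration of the $\U(\cA)$-space
$S^0$ has a connecting map
$\partial_{\cB'}:\tH_{k+1}(\Phi(\cA))\to\tH_k(T_{\cB'}S^0)$. Now let $\cS$ contain the
proper subalgebras of $\cA$ but not $\cA$, and take $z\in\tH_*(Z^\cA)$ and
$\xi\in\tH_*(\Phi(\cA))$. The boundary of $z\times\xi$ is a class on $F_\cS Z$ that
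vanishes in $Z/G$. If $\cB$ is maximal in $\cS$, the image of this class in $T_\cB Z$ is
$\sum_{\cB'}z\times\partial_{\cB'}\xi$. The sum is over the $\U(\cA)$-classes of
$G$-conjugates $\cB'\subset\cA$ of $\cB$. This is naturality of the filtration for the
$\U(\cA)$-map $Z^\cA\to Z$.
\end{remark}

\subsection{Connectivity of the spaces $\Phi(\cA)$}

\begin{lemma}\label{lem:product}
For a simple algebra $S$ there is a cofibre sequence
\begin{equation}\label{eq:product}
\bigvee_\cB T_\cB S^0\longrightarrow\Phi(\cA)\wedge\Phi(S)\longrightarrow\Phi(\cA\times S),
\end{equation}
with connecting map $(\partial_\cB)$, where $\cB\cong\cA$ runs over the classes of graphs
of surjections $\cA\to S$. If $S$ is not a factor of $\cA$, then
$\Phi(\cA\times S)\simeq\Phi(\cA)\wedge\Phi(S)$. If it is, then
$c(\cA\times S)\geq c(\cA)+1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep} to $\tE_\cA\wedge\tE_S$. Only subalgebras that map onto both
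$\cA$ and $S$ contribute, and these are $\cA\times S$ and the graphs. The last assertion
follows for $S\neq\R$ because $\Phi(S)$ is connected. It follows for $S=\R$ because the
first map then has a section.
\end{proof}

Suppose that $\cA\subset M_n(\HH)$ has no quaternionic factor. With $r_i$ as in
\eqref{eq:fixed}, let $y(\cA)$ be the sum of $4r_i-2$ over the real factors and of
$\max(1,2r_i-2)$ over the complex ones. By Lemma~\ref{lem:bar}, the $\cA$-fixed sets of
$\overline Y{}_n^\HH$ and $\overline N{}_n^\HH$ have $\gamma\geq y(\cA)$. Put
$\bar m=\min(m,4)$.

\begin{proposition}\label{prop:Phi}\mbox{}
\begin{enumerate}
\item $c(\HH)=6$ and $\tH_6(\Phi(\HH))=\Z/2$.
\item For $m\geq2$ we have $c(M_m(\R))\geq\bar m+2$ and $c(M_m(\CC))\geq\bar m+3$.
\item If $\cA\subset M_n(\HH)$ has no quaternionic factor and $n\geq3$, then
$c(\cA)+y(\cA)\geq7$. If $n\geq4$ the sum is at least $8$, unless $n=4$ and
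$\cA\cong M_2(\CC)$.
\item $c(M_2(\HH))\geq7$, and $c(M_m(\HH))\geq8$ for $m\geq3$.
\item For each $k$, only finitely many algebras have $c(\cA)\leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a direct sum of conjugation-invariant subspaces of $\cA$, with $V^\cA=0$.
Suppose that $V/\U(\cA)$ is a closed convex cone that is not a vector space. Then
$S^V/\U(\cA)$ is contractible and its last term is $\Phi(\cA)$, so
\begin{equation}\label{eq:rec}
c(\cA)\geq1+\min_{\cB\subsetneq\cA}t(\cB),\qquad t(\cB)=c(\cB)+\dim V^\cB.
\end{equation}
Below, the cone is either a Weyl chamber or the cone of Gram matrices of two vectors. We
prove (1)--(4) together by induction on $\dim\cA$, using Lemma~\ref{lem:product} for
products.

(1) Take $V=(\operatorname{Im}\HH)^2$. The term of $\R$ has $\gamma=6$. The term of $\CC$
is $(S^2\wedge\Sigma\CC\mathrm P^\infty)_{h\Z/2}$. The involution preserves the
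orientation of $S^2$ and conjugates $\CC\mathrm P^\infty$, so the first homology group of
this term is $\Z/2$, in degree $5$. This gives (1).

(2) Let $\cA=M_m(\DD)$ and $e=\dim_\R\DD$. We must show $t(\cB)\geq\bar m+e$. For $m=2$
let $V$ be two copies of the traceless Hermitian matrices. Then $t(\R)\geq4$, and
$t(\cB)\geq2+2$ for every other $\cB$ acting reducibly on $\DD^2$. The irreducible cases
are $\CC\subset M_2(\R)$ and $M_2(\R),\HH\subset M_2(\CC)$, where $c(\cB)\geq2+e$.

For $m\geq3$ let $V$ be one copy. Let $\DD^m$ have $k$ irreducible $\cB$-summands, the
largest of dimension $a$. Then $\dim V^\cB\geq k-1$, strictly if two summands are
isomorphic. If $a=1$, then $t(\cB)\geq m+2$: this is clear when $c(\cB)\geq3$, and is
checked directly for $\R$ and $\R^2$. If $a\geq2$, the factor acting on the largest
summand has $c\geq\bar a+e$, so $t(\cB)\geq\bar a+e+k-1$. This suffices unless $m=4$ and
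$a=k=2$. In that case the summands are isomorphic, or $\cB$ has two factors different
from $\R$, or $\cB\cong M_2(\CC)$. Each possibility improves the bound by one.

(3) If $\cA=M_m(\DD)$ with $mr=n$, the assertion follows by substituting $c(\R)=0$,
$c(\CC)=3$ and (2). The same substitution shows that a single factor contributes
$c+y\geq6$, unless it is $\R$ with $r=1$ or $\CC$ with $r\leq2$. Each further factor
raises the bound by at least $2$. So it remains to treat products of $k\geq2$ factors of
these exceptional kinds. If all are real, then $c+y\geq3n$. Otherwise
$c+y\geq k+2+n\geq n+4$.

(4) Let $V$ be the Lie algebra of $\U(\cA)$. If $\cB$ has a quaternionic factor, then
either $c(\cB)\geq7$, or $\cB$ is $\HH$ or $\HH\times\R$, and then $c(\cB)=6$ and
$V^\cB\neq0$. Otherwise the real and complex factors contribute $r_i(2r_i+1)$ and $r_i^2$
to $\dim V^\cB$. Hence $\dim V^\cB\geq y(\cB)$, and (3) gives $t(\cB)\geq7$ for $m\geq3$.
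For $m=2$, the subalgebras $\R$, $\R^2$, $M_2(\R)$, $\CC$, $\CC\times\R$, $\CC^2$,
$M_2(\CC)$ have $t\geq10,8,7,7,7,6,6$.

(5) Use induction on $k$. By Lemma~\ref{lem:product} it suffices to treat $M_m(\DD)$.
Apply \eqref{eq:rec} to the traceless Hermitian matrices. If $c(M_m(\DD))\leq k$, then
$\DD^m$ is a sum of at most $k$ irreducible modules over an algebra with $c\leq k-1$.
This bounds $m$.
\end{proof}

\subsection{The limit in the rank}\label{sec:limit}

Adding the trivial representation embeds each moduli space in the next.

\begin{proposition}\label{prop:limit}
The homotopy colimits of the spaces $\M_{\Sp(2n)}$ and of the spaces $\M_{\U^*(2n)}$ are
both equivalent to $\CC\mathrm P^\infty$.
\end{proposition}

\begin{proof}
We treat $Y$, as the proof for $N$ is the same. Under direct sum,
$\coprod_r(Y_r^\F)_{hG_r}$ and $\coprod_nY_n^\HH/G_n$ are $E_\infty$-spaces. Let $k^\F$
and $R$ be the connective spectra of their group completions. The colimit in question is
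simply connected. By the group completion theorem it is the base component of
$\Omega^\infty R$, and in particular $\pi_1R=0$.

Tensoring with vector spaces makes $k^\CC$ a $ku$-module, $k^\HH$ a $ko$-module and $R$
an $H\Z$-module. Extension of scalars $k^\CC\to k^\HH$ is $ko$-linear, and its composite
with $k^\HH\to R$ is $ku$-linear. So $R$ receives a map from the homotopy pushout $P(k)$
of
\begin{equation}\label{eq:push}
k^\CC\longleftarrow ku\wedge_{ko}k^\CC\longrightarrow ku\wedge_{ko}k^\HH.
\end{equation}
Wood's theorem $ku\simeq ko\wedge(S^0\cup_\eta e^2)$ gives cofibre sequences
\begin{equation}\label{eq:wood}
\Sigma^2k^\CC\to ku\wedge_{ko}k^\HH\to P(k),\qquad
k^\HH\to ku\wedge_{ko}k^\HH\to\Sigma^2k^\HH.
\end{equation}
The functor $P$ is defined and exact on all such pairs of spectra. It vanishes on the
pair $(\mathbf K(A\otimes\CC),\mathbf K(A))$ of periodic $K$-theory spectra of a real
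$C^*$-algebra $A$. Indeed, by Wood's theorem, \eqref{eq:push} then consists of the first
projection and the sum map on two copies of $\mathbf K(A\otimes\CC)$.

We claim that $P(k)\to R$ is an equivalence. First consider the same construction for
modules over a division algebra $\DD$ and over $\DD\otimes\CC$. Here $R=H\Z$, and $k$ is
the connective cover of a periodic pair, with cofibre $q$ in degrees $\leq-2$. By
\eqref{eq:wood}, $P(k)\simeq\Sigma^{-1}P(q)$ lies in degrees $\leq0$. It is connective
with $\pi_0=\pi_0k^\HH=\Z$, so the claim holds in this case.

In general we follow Lawson's d\'evissage \cite{Lawson}. Give $Y_j^\CC$ a CW structure
that is equivariant for $\U(j)$ and complex conjugation, with the decomposable
representations as a subcomplex. Admit the remaining cells one at a time, in order of
increasing $j$ and dimension, and consider the representations whose complex summands
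have been admitted. A new cell is a family, over a disc $D^e$, of quaternionic
representations commuting with a fixed $\DD$. Over the interior they are indecomposable
and pairwise distinct, with commutant $\DD$.

Let $\Gamma'\subset\Gamma$ be any one of our three $E_\infty$-spaces, before and after
admitting the cell. Let $C_m$ be the corresponding space of configurations in $D^e$ of
total multiplicity $m$. The labels are $(\DD\otimes\CC)$-modules, $\DD$-modules or
natural numbers. Let $\partial C_m$ consist of the configurations that meet
$\partial D^e$. Filter $\Gamma$ by the number $m$ of new summands. Direct sum is proper
and decompositions are unique, so the $m$th stage is obtained from the previous one by
attaching the free $\Gamma'$-module $\Gamma'\times(C_m,\partial C_m)$. The homotopy
quotient of $\Gamma$ by $\Gamma'$ is therefore the space of labelled configurations in
$D^e/\partial D^e$, with labels discarded at the base point. By Segal's theorem
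\cite{Segal} and the Dold--Thom theorem, its spectrum is the $e$-fold suspension of the
spectrum of the labels. The claim follows by induction and passage to colimits.

Now map $k$ to the complex and quaternionic $K$-theory of $X$, that is, take
$A=C(X,\HH)$. Let $q$ be the cofibre. By Proposition~\ref{prop:AB} and the group
completion theorem, the map is an isomorphism on positive homotopy groups. On $\pi_0$ it
is bijective for $\HH$, and injective with cokernel $H^2(X;\Z)$ for $\CC$. Thus $q^\HH$
lies in degrees $\leq-1$, while $q^\CC$ lies in degrees $\leq0$ and has $\pi_0=\Z$. By
\eqref{eq:wood}, $R\simeq\Sigma^{-1}P(q)$ has $\pi_2=\Z$ and no higher homotopy.
\end{proof}

\section{The subvariety of minima of the Hitchin functional}

We first find the low homotopy groups of the minima, and then compare with the whole
moduli space.

\begin{proposition}\label{prop:min}
The map $\M_{\Sp(2n)}\to\CC\mathrm P^\infty$ is $6$-connected for $n=2$ and
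$7$-connected for $n\geq3$.
\end{proposition}

\begin{proof}
Put $Z=\overline N{}_m^\HH$ and $G=G_m$, so that $Z/G=\M_{\Sp(2m)}/\M_{\Sp(2m-2)}$. Since
the moduli spaces are simply connected, it suffices to show that $\gamma(Z/G)\geq7$ for
$m=3$ and $\gamma(Z/G)\geq8$ for $m\geq4$. By Lemmas~\ref{lem:bar} and \ref{lem:product}
and Proposition~\ref{prop:Phi}, the only groups that can violate these bounds are
$$\tH_6(T_\HH Z)\ \text{ for }m=3,\qquad
\tH_7(T_{\HH^2}Z),\ \tH_7(T_{M_2(\HH)}Z)\ \text{ for }m\geq4,$$
and $\tH_7(T_{M_2(\CC)}Z)$ for $m=4$. Each is generated by products of classes of the
lowest possible degree. We cancel them using Remark~\ref{rem:boundary}.

Recall that the components of $N_r^\R/\OO(r)$ are distinguished by $(w_1,w_2)$, and that
for $r=2$ every value but $(0,1)$ occurs \cite{BGG04}. Thus every component contains a
sum of real line bundles. For $r\geq3$, just one component contains no representation
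with a trivial summand. It has $r=3$ and $(w_1,w_2)=(0,1)$, and it contains
$a\oplus b\oplus ab$ whenever $w_1(a)w_1(b)\neq0$.

Let $m\geq4$. Begin with the family $\cS_1$ of proper subalgebras of copies of $\HH^3$.
The copies of $\HH^2$ are maximal in it, and
$\tH_7(F_{\cS_1}Z)\cong\bigoplus\tH_7(T_{\HH^2}Z)$. By \eqref{eq:product},
$\tH_7(\Phi(\HH^2))=\Z/2$. So this group is generated by symbols $\langle u,v\rangle$,
where $u$ and $v$ are components of real representations of total rank $m$. A symbol
vanishes if either entry contains a representation with a trivial summand.

There are three classes of subalgebras $\HH^2\subset\HH^3$. By \eqref{eq:product}, any
two of the three connecting maps identify $\tH_8(\Phi(\HH^3))$ with $(\Z/2)^2$. Hence
some class has boundary $(1,1,0)$, and in $Z/G$ we obtain
$$\langle u\oplus v,w\rangle=\langle u,v\oplus w\rangle.$$
Every symbol is then equal to some $\langle a,w\rangle$ with $a$ a line bundle. This
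vanishes unless $a$ is non-trivial and $w$ is the exceptional component of rank three.
In that case it equals $\langle a\oplus a,b\oplus ab\rangle$, which is zero because
$a\oplus a$ deforms to the trivial representation within $\mathrm{SO}(2)$. So
$\tH_7(F_{\cS_1}Z)$ maps to zero in $Z/G$.

Next take $S=M_2(\CC)$ if $m=4$, and after that $S=M_2(\HH)$ if $m$ is even. Each time,
enlarge the family by the proper subalgebras of all copies of $S\times S$. Then $S$ is
maximal, and its term is the only new one with homology in degree $7$. By
\eqref{eq:product}, the connecting maps from $\Phi(S\times S)$ to the various graphs are
jointly surjective in the degree concerned. Hence the term of $S$ adds nothing to the
image in $\tH_7(Z/G)$, provided the relevant homology of $Z^S$ comes from the spaces
$Z^{S\times S}$.

For $M_2(\HH)$ this homology is $\tH_0$, and we have seen that every component contains a
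sum of line bundles. For $M_2(\CC)$ it is $\tH_2(\overline N{}_2^\CC)$. By the proof of
Lemma~\ref{lem:bar}, this is a quotient of
$$H_2\big(\Map_0(X,B\U(2)),\Map_0(X,B\U(1))\big)\cong\Z,$$
a group detected by $c_2/[X]$. The class $c_2/[X]$ takes the value $\pm1$ on the direct
sum of two circles of flat line bundles whose classes in $H^1(X;\Z)$ have cup product
$1$. This settles the case $m\geq4$. For $m=3$, the same argument with $S=\HH$ cancels
the only term in degree $6$.
\end{proof}

Call a component of $\M_{\GL(n,\R)}$ \emph{exotic} if it does not meet $\M_{\OO(n)}$. For
$n\geq3$ the exotic components are the Hitchin components, including their twists by
real line bundles, and there are $2^{2g}$ of them. For $n=2$ they are the components of
orientable bundles with non-zero Euler class, and there are $2^{2g}+g-2$ of them. See
\cite{H92,Goldman,BGG04}. In both cases the underlying Higgs bundles are stable, so the
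representations are absolutely irreducible.

\begin{theorem}\label{thm:pair}
For $n\geq2$ the pair $(\M_{\U^*(2n)},\M_{\Sp(2n)})$ is $5$-connected. Its sixth homotopy
group is the vector space over $\Z/2$ with basis the exotic components of
$\M_{\GL(n,\R)}$.
\end{theorem}

\begin{proof}
Put $Z=Y_n^\HH/N_n^\HH$ and $G=G_n$. By \eqref{eq:model} and the Hurewicz theorem, it
suffices to compute $\tH_k(Z/G)$ for $k\leq6$. For $\F=\CC,\HH$, the space
$Y_r^\F/N_r^\F$ is contractible if $r=1$, and it has $\gamma\geq dr+1$ by
Proposition~\ref{prop:AB}. So a term has $\gamma\geq9$ if all factors of $\cA$ are real.
It has $\gamma\geq3+5$ if there is a complex factor and no quaternionic one. If there is
a quaternionic factor, then $c(\cA)\geq7$ unless $\cA$ is $\HH$ or $\HH\times\R$. Hence
$\gamma(Z/G)\geq6$.

Let $\tE$ be the space $\tE\cS$ for the family of commutative subalgebras. By the
estimates just made, we may replace $Z$ by $Z\wedge\tE$. If $\cB$ is $\HH$ or
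$\HH\times\R$, then $\tE$ restricts to $\tE_\cB$. A point $\rho\in Z^\cB$ therefore gives
a map $\Phi(\HH)\simeq\Phi(\cB)\to(Z\wedge\tE)/G$. Let $\phi_\cB(\rho)$ be the image of
the generator of $\tH_6(\Phi(\HH))$. These classes generate $\tH_6(Z/G)$ and are killed
by $2$. Each depends only on the component of $\rho$ up to conjugacy, and vanishes on the
component of the base point.

The algebra $\HH^2$ contains the diagonal $\Delta$, as well as $\cB_1=\HH\times\R$ and
$\cB_2=\R\times\HH$. We claim that
\begin{equation}\label{eq:additive}
\phi_\Delta(\rho)=\phi_{\cB_1}(\rho)+\phi_{\cB_2}(\rho)\qquad\text{for }\rho\in Z^{\HH^2}.
\end{equation}
It is enough to prove this for the corresponding classes in $\tE/\U(\HH^2)$. By
\eqref{eq:product}, $\partial_\Delta$ maps $\tH_7(\Phi(\HH^2))$ onto
$\tH_6(T_\Delta S^0)$. So $\phi_\Delta=\epsilon_1\phi_{\cB_1}+\epsilon_2\phi_{\cB_2}$ for
some $\epsilon_i\in\Z/2$. The $i$th projection $\HH^2\to\HH$ induces a map
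$\tE/\U(\HH^2)\to\Phi(\HH)$. It sends $\phi_\Delta$ and $\phi_{\cB_i}$ to the generator,
and the third class to zero. Thus $\epsilon_1=\epsilon_2=1$.

Since $Y_{n-r}^\HH$ is connected, every class of type $\HH\times\R$ has the form
$\phi_{\cB_1}(\rho'\oplus1^{n-r})$, with $\rho'$ real of rank $r<n$. Apply
\eqref{eq:additive}. The class $\phi_{\cB_2}$ vanishes because $Y_r^\HH$ is connected.
The class $\phi_\Delta$ vanishes because a reducible representation lies in no exotic
component. So $\tH_6(Z/G)$ is generated by the classes $\phi_\HH$ of the exotic
components in rank $n$.

These classes are independent. Let $\mathcal E\subset Z^\HH$ be the preimage of an exotic
component. All its points have stabilizer $\U(\HH)$, by absolute irreducibility. So
$G\cdot\mathcal E$ is open and closed in $G\cdot Z^\HH$. Let $\cS$ be the family of
subalgebras containing no conjugate of $\HH$. On fixed sets one sees that
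$(G\cdot Z^\HH)\wedge\tE\cS\to Z\wedge\tE\cS$ is a $G$-equivalence. Collapsing the
complement of $G\cdot\mathcal E$ now gives a map
$$Z/G\longrightarrow(\mathcal E_+\wedge\Phi(\HH))_{hW_\HH}.$$
The target has $\tH_6=\Z/2$. The class of $\mathcal E$ maps to the generator, and the
classes of the other exotic components map to zero.
\end{proof}

\section{Homology away from the prime $2$}

Abbreviate $\M_n=Y_n^\HH/G_n\simeq\M_{\U^*(2n)}$, with $\M_0$ a point and
$\M_{-1}=\emptyset$.

\begin{proposition}\label{prop:odd}
For each $k$, the group $H_k(\M_n,\M_{n-1};\Z[\frac12])$ vanishes for large $n$.
\end{proposition}

\begin{proof}
Suppose that $\cA$ has a factor $M_m(\HH)$, and let $L\subset\U(\cA)$ be obtained by
replacing $\Sp(2m)$ by $\U(m)$. Then $\tE_\cA/L$ is contractible. By Oliver's transfer
\cite{LMM}, multiplication by $\chi(\U(\cA)/L)=2^m$ on $\tH^*(\Phi(\cA))$ factors through
$\tH^*(\tE_\cA/L)$, for any coefficients. So such terms of $\overline Y{}_n^\HH/G_n$ are
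$\Z[\frac12]$-acyclic. The others have $\gamma\geq c(\cA)+y(\cA)$, which tends to
infinity with $n$ by Proposition~\ref{prop:Phi}(5).
\end{proof}

For the rest of this section, coefficients are rational. A class of degree $k$ and rank
$r$ is said to have \emph{excess} $k-2r$. Let $L_r$ be the cohomology of $Y_r^\CC/\U(r)$
relative to its decomposable locus. Complex conjugation $\sigma$ acts on
$L=\bigoplus_{r\geq1}L_r$.

\begin{lemma}\label{lem:L}
Apart from the line $L_1^0$, the space $L$ lies in excess $\geq-1$. The space
$L_r^{2r-1}$ has dimension $\ell_r$, and $\sigma$ acts on it by $(-1)^r$.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be a commutative differential graded algebra modelling the chains on
$\coprod_r(Y_r^\CC)_{h\U(r)}$. Filter it by the closed sets of representations with at
least $s$ indecomposable summands. The product map $\Sym^s(\mathrm{gr}^1)\to\mathrm{gr}^s$
is a quasi-isomorphism: over each point of the orbit space it is given by a rational
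equivalence $\prod B(\U(1)\wr\Sigma_{m_i})\to\prod B\U(m_i)$. So the derived
indecomposables of $\mathbf A$ are $H_*(\mathrm{gr}^1)=L^\vee\otimes H_*(B\U(1))$.

Let $t$ and $b$ be the classes of degrees $0$ and $2$ on $B\U(1)$, at the trivial
representation of rank one. Put $\mathbf B=\mathbf A\otimes^{\mathbf L}_{\Q[t,b]}\Q$. Then
\begin{equation}\label{eq:tor}
\Tor^{\mathbf B}(\Q,\Q)\cong
\Sym\big(\big(L^\vee\otimes H_*(B\U(1))/\langle t,b\rangle\big)[1]\big),
\end{equation}
where $[1]$ raises degrees by one.

By Proposition~\ref{prop:AB}, we can compute $B=H_*(\mathbf B)$ from the spaces
$\Map_0(X,B\U(r))$, both in negative excess and in rank one. Their cohomology is free on
the K\"unneth components of the Chern classes \cite{AB}. These are $a_i$, $\psi_i$ and
$f_i$, of degrees $2i$, $2i-1$ and $2i-2$, with $f_1=0$ and with $2g$ classes $\psi_i$.
The dual of the quotient by $t$ is the ideal $(a_r,\psi_r,f_r)$. For $r\geq2$ its part of
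negative excess has basis $f_r,\psi_r,f_r\psi_1$. The dual of multiplication by $b$ sends
these to $f_{r-1},\psi_{r-1},f_{r-1}\psi_1$. Consequently $B$ has just three pieces of
negative excess:
\begin{itemize}
\item $V=H_1(Y_1^\CC)$, in rank one;
\item a line in rank two, dual to $f_2$;
\item a space $V'$ in rank two, dual to the classes $f_2\psi_1$.
\end{itemize}
In rank one, $B$ also contains $\Lambda^2V$, in excess zero. By the Whitney formula, the
product on $V\otimes V$ is the intersection form, and the product
$V\otimes\Lambda^2V\to V'$ is contraction.

Thus $B=H\oplus I$, where $H\cong H^*(X)$ is generated by $V$, and $I$ is the ideal of
classes whose degree exceeds their rank. The algebra $H$ is Koszul. Its dual $U$ is the
enveloping algebra of the graded Lie algebra of $\pi_1X$. It is a domain with generators
$e_1,\dots,e_{2g}$ and one relation, which give a resolution
$0\to U\to U^{2g}\to U\to\Q\to0$ \cite{Labute}. In particular $\Tor^H(\Q,\Q)=U^\vee$ has
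excess zero.

We check that $\Tor^H(\Q,I)$ has excess $\geq0$. In the Koszul complex $U^\vee\otimes I$,
the only part of negative excess is $U^\vee\otimes V'$. It is hit by
$U^\vee\otimes\Lambda^2V$ if the dual map
$$\sum_ix_i\otimes e_i\longmapsto\sum_{i,j}x_ie_j\otimes e_j\wedge e_i$$
is injective; here dual bases for the intersection form are used on the two sides of
$\otimes$. An element of the kernel satisfies $x_ie_j=x_je_i$ for all $i\neq j$. But a
non-zero relation among the $e_j$ is a multiple of the defining one, and so involves all
$2g\geq4$ generators. Hence the kernel is zero.

Filter the bar complex of $B$ by the number of factors in $I$. The graded pieces are
$\Q\otimes_H^{\mathbf L}I[1]\otimes_H^{\mathbf L}\cdots\otimes_H^{\mathbf L}I[1]
\otimes_H^{\mathbf L}\Q$, and each factor $I[1]$ adds at least one to the excess. So
$\Tor^B(\Q,\Q)$ has excess $\geq0$, and is $U^\vee$ in excess zero. The same holds for
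$\mathbf B$, because the truncation $\mathbf B\to H$ shows that $U^\vee$ survives in the
bar spectral sequence. Now compare \eqref{eq:tor} with the Hilbert series
$\prod_r(1-T^r)^{-\ell_r}$ of $U$, and note that $\sigma=-1$ on $V$.
\end{proof}

\begin{proposition}\label{prop:rational}
Put $D_n=H^*(\M_n,\M_{n-1})$. For $n\geq2$ it vanishes below degree $2n+2$. For odd
$n\geq3$ we have $\dim D_n^{2n+2}=\ell_n$.
\end{proposition}

\begin{proof}
Let $p_n:(Y_n^\HH)_{hG_n}\to\M_n$ be the projection. The stalk of $R^*p_{n*}\Q$ at $\rho$
is the ring of Weyl-invariant polynomials of the stabilizer of $\rho$. A maximal torus of
the stabilizer corresponds to a splitting
$\rho=\rho_0\oplus\bigoplus_iE_i\otimes_\CC\HH$, with the $E_i$ complex indecomposable.
It has one coordinate $u_i$, of degree two, for each $E_i$. The orbit sums of monomials
form a basis of the stalk.

On passing to a nearby representation, each $u_i$ restricts to zero, or up to sign to the
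coordinate of a summand of equal or greater rank. So a monomial vanishes, or its number
$s$ of variables drops, or the total rank $a$ of its variables rises, or its $E_i$ are
merely deformed. The lexicographic order on $(s,-a)$ therefore defines a filtration by
subsheaves. A graded piece is obtained as follows. On the product of $s$ complex orbit
spaces and $\M_{n-a}$, extend the constant sheaf $(u\Q[u])^{\otimes s}$ by zero from the
locus where the complex entries are indecomposable. Push it forward by the finite direct
sum map, and take invariants under permutations and conjugations, with $\sigma u=-u$.

Let $\mathcal K$ be the fibre of $Rp_{n*}\Q\to Rp_{n-1,*}\Q$. This map is surjective on
cohomology sheaves. Its kernel is spanned by the basis elements whose complementary
summand in $\M_{n-a}$ is not in $\M_{n-a-1}$. So $\mathcal K$ has a filtration whose
graded pieces have total cohomology
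$$\bigoplus_{a=0}^nD_{n-a}\otimes\Sym(P)_a,\qquad P=(L\otimes u\Q[u])^\sigma.$$
The summand $D_n$ comes from $\mathcal H^0(\mathcal K)$. By Lemma~\ref{lem:bar},
$H^k(\M_n,\mathcal K)=0$ for $k<4n-2$. By Lemma~\ref{lem:L}, $P$ has excess $\geq1$, and
its part of excess one is $\bigoplus_{r\text{ odd}}L_r^{2r-1}u$. Also $D_0$ and $D_1$
have excess $\geq0$, since $\M_1$ is simply connected.

By induction, the summands with $a>0$ have excess $\geq1$. The triangle
$\mathcal H^0(\mathcal K)\to\mathcal K\to\tau_{>0}\mathcal K$ then shows that $D_n$ has
excess $\geq2$ for $n\geq2$. For $n\geq3$ it gives
$D_n^{2n+2}\cong H^{2n+1}(\M_n,\tau_{>0}\mathcal K)$. Excess one can occur only in $P_n$
and in $D_1\otimes P_{n-1}$, so for odd $n$ it occurs only in $L_n^{2n-1}u$. This piece
comes from the smallest subsheaf of $\mathcal H^2(\mathcal K)$, and the quotient of
$\tau_{>0}\mathcal K$ by that subsheaf has no cohomology in degrees $\leq2n+1$. Hence
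$D_n^{2n+2}\cong L_n^{2n-1}$.
\end{proof}

\section{Homotopy groups of the space of $\U^*(2n)$-Higgs bundles}

Let $n\geq2$. By Proposition~\ref{prop:min}, the only non-zero homotopy group of
$\M_{\Sp(2n)}$ in degrees $\leq5$ is $\pi_2=\Z$, and $\pi_6$ vanishes as well if
$n\geq3$. Theorem~\ref{thm:pair} and the exact sequence of the pair show that
$\M_{\U^*(2n)}$ has the same groups in degrees $\leq5$. They also show that
$$\pi_6(\M_{\U^*(2n)})\longrightarrow\pi_6(\M_{\U^*(2n)},\M_{\Sp(2n)})$$
is surjective, and bijective if $n\geq3$.

Next consider the map $\M_n\to\CC\mathrm P^\infty$ of Proposition~\ref{prop:limit}. By
Proposition~\ref{prop:rational}, its rational relative homology vanishes below degree
$2n+4$. In that degree it is dual to $D_{n+1}^{2n+4}$. By Proposition~\ref{prop:odd}, its
relative homology over $\Z[\frac12]$ vanishes in any given range once $n$ is large. Both
spaces are simply connected and of finite type, so the Hurewicz theorem modulo Serre
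classes applies. We have proved the following.

\begin{theorem}
Let $X$ have genus $g\geq2$, let $n\geq2$, and write $\pi_k=\pi_k(\M_{\U^*(2n)})$.
\begin{enumerate}
\item The space $\M_{\U^*(2n)}$ is simply connected, $\pi_2\cong\Z$, and
$\pi_3=\pi_4=\pi_5=0$.
\item If $n\geq3$, then $\pi_6\cong(\Z/2)^{2^{2g}}$, with a basis indexed by the Hitchin
components of $\M_{\GL(n,\R)}$. If $n=2$, then $\pi_6$ maps onto $(\Z/2)^{2^{2g}+g-2}$.
\item The group $\pi_k$ is finite for $3\leq k\leq2n+2$. If $n$ is even, $\pi_{2n+3}$ has
rank $\ell_{n+1}$.
\item For fixed $k\geq3$ and all large $n$, the group $\pi_k$ is a finite $2$-group.
\end{enumerate}
\end{theorem}

\end{document}
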